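# The path to survival of a critical branching process in random environment: a sharp criterion and a Bessel phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vatutin and Dyakonova showed that, given survival to time $n$, the logarithm of a critical branching process in random environment behaves on time scales $p\ll n$ like a stable process conditioned to stay positive. They assumed a logarithmic moment of the offspring variance. We replace this assumption by a strictly weaker condition, which allows infinite variances and is necessary and sufficient for the survival probability to be regularly varying with the classical index. We also obtain a total variation approximation of the first $p$ generations, valid exactly when $p=o(n)$. When the condition just fails and the associated walk has finite variance, the survival exponent changes, and Bessel processes of every dimension $d>3$ occur as limits.

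## 1. Results

Let $\Pi=(Q_1,Q_2,\dots)$ be i.i.d. copies of a random law $Q$ on $\mathbb N_0$. Given $\Pi$, the $Z_{k-1}$ individuals of generation $k-1$ reproduce independently with law $Q_k$. Unless stated otherwise, $Z_0=1$. We write $P$ for the annealed law and $P_Q,E_Q$ for conditioning on $Q$, and we put $\mathcal F_p=\sigma(Q_k,Z_k:k\le p)$.

Let $\xi$ have law $Q$ under $P_Q$. Set $m=E_Q\xi\in(0,\infty)$, $X=\log m$ and $S_n=X_1+\dots+X_n$. Throughout we assume:

**(A)** $S_n/c_n\Rightarrow L_1$, where $L$ is a strictly $\alpha$-stable Lévy process with $\rho=P(L_1>0)\in(0,1)$.

We take $t\mapsto c_t$ continuous and strictly increasing with $c_0=0$. Its inverse $b$ is regularly varying with index $\alpha$. If $EX^2=\sigma^2<\infty$, we take $c_t=\sigma\sqrt t$.

### 1.1 Previous results

Put $v_j=m^{-2}E_Q[\xi^2;\xi\ge j]$. The standard hypothesis on reproduction is

$$E(\log^+v_j)^{\alpha+\varepsilon}<\infty\quad\text{for some }j\ge1,\ \varepsilon>0. \tag{V}$$

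Under (A) and (V), Afanasyev, Geiger, Kersting and Vatutin [1] proved that

$$P(Z_n>0)\sim\theta\,P\big(\min_{k\le n}S_k\ge0\big),\qquad 0<\theta<\infty. \tag{1.1}$$

In particular, $P(Z_n>0)$ is regularly varying with index $\rho-1$. They also proved that, given $Z_n>0$, the process $(\log Z_{\lfloor nt\rfloor}/c_n)_{t\le1}$ converges to the stable meander.

Vatutin and Dyakonova [16, Theorem 1 and Corollary 2] treated $p\to\infty$, $p=o(n)$. They proved that, given $Z_n>0$, the process $(\log Z_{\lfloor pt\rfloor}/c_p)_{t\ge0}$ converges to $L$ conditioned to stay positive, asymptotically independently of the meander. They assume (V) and exclude spectrally one-sided $L$ with $\alpha<2$.

Conditions of type (V) remain the standing assumption in later work: the monograph [12], the treatment of $\rho\in\{0,1\}$ in [9], and the recent paper [17]. I know of no earlier necessary and sufficient condition.

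### 1.2 New results

Define the *truncation deficit*

$$\Delta(x)=-\log E_Q\big[\min(\xi/m,\,e^x)\big]\in[0,\infty).$$

It is nonincreasing in $x$. We write $\Delta_k$ for the deficit of $Q_k$. Our condition is

$$\lim_{x\to\infty}\frac{b(x)}x\,E\big[\Delta(x)\wedge x;\ X>-x\big]=0. \tag{N}$$

Given $\gamma>0$, a law $\mathbb M$ on $D[0,1]$ and a law $\mathbb P^\uparrow$ on $D[0,\infty)$, consider the following statements. Here $B$ is the coordinate process and $\mathbb M[\cdot]$ denotes expectation.

**(C1)** There is $h:\mathbb N_0\to[0,\infty)$, vanishing only at $0$, with $h(1)=1$ and $E[h(Z_1)\mid Z_0=z]=h(z)$, such that

$$P(Z_{n-k}>0\mid Z_0=z)\sim h(z)P(Z_n>0)\quad\text{whenever }k=o(n),\ \log z=o(c_n).$$

The function $x\mapsto h(\lceil e^x\rceil)$ is regularly varying with index $\gamma$, and

$$P(Z_n>0)\,h(\lceil e^{c_n}\rceil)\to1/\mathbb M[B_1^\gamma].$$

In particular, $P(Z_n>0)$ is regularly varying with index $-\gamma/\alpha$.

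**(C2)** Define $P^h$ by $dP^h=h(Z_p)\,dP$ on each $\mathcal F_p$. For $p=p(n)$,

$$\sup_{A\in\mathcal F_p}\big|P(A\mid Z_n>0)-P^h(A)\big|\to0\quad\text{if and only if}\quad p=o(n).$$

**(C3)** If $p\to\infty$ and $p=o(n)$, then, given $Z_n>0$,

$$\left(\Big(\frac{\log^+Z_{\lfloor pt\rfloor}}{c_p}\Big)_{t\ge0},\ \Big(\frac{\log Z_{\lfloor nt\rfloor}}{c_n}\Big)_{t\le1}\right)\Rightarrow\mathbb P^\uparrow\otimes\mathbb M .$$

**Theorem 1.** *Assume (A). Then (N) holds if and only if $P(Z_n>0)$ is regularly varying with index $\rho-1$.*

*In that case (C1)–(C3) hold with $\gamma=\alpha(1-\rho)$, where $\mathbb M$ is the law of the meander of $L$ and $\mathbb P^\uparrow$ is the law of $L$ conditioned to stay positive. Moreover, for $p$ as in (C3) and for $p=n$,*

$$c_p^{-1}\max_{k\le p}|\log Z_k-S_k|\to0\quad\text{in }P(\cdot\mid Z_n>0)\text{-probability}. \tag{1.2}$$

For the boundary regime, put $\Lambda=-\log(1-Q(\{0\}))$ and $\Delta_*(x)=(\Delta(x)\wedge x)\mathbf 1\{\Lambda\le x\}$.

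**Theorem 2.** *Let $EX=0$ and $EX^2=\sigma^2\in(0,\infty)$. Suppose that, for some $\beta,\lambda\ge0$, as $x\to\infty$,*

$$x^2P(\Lambda>x)\to\lambda\sigma^2,\qquad xE\Delta_*(x)\to\beta\sigma^2,\qquad E\Delta_*(x)^2\to0. \tag{B}$$

*Put*

$$d=2+\sqrt{(1+2\beta)^2+8\lambda},\qquad\gamma=\beta+\frac{d-1}2 .$$

*If $\gamma\ge2$, assume also that $E|X|^\kappa<\infty$ for some $\kappa>\gamma$.*

*Then (C1)–(C3) hold, where $\mathbb P^\uparrow$ is the law of the $d$-dimensional Bessel process started at $0$, and $d\mathbb M\propto B_1^{-\gamma}\,d\mathbb P^\uparrow$ on $D[0,1]$. In particular, $P(Z_n>0)$ is regularly varying with index $-\gamma/2$.*

Section 6 compares these theorems with [1, 16] and proves the following.

- (V) implies (N), while (N) can hold when every offspring variance is infinite.
- (N) can hold when (1.1), on which the proof in [16] rests, is false.
- Every pair $(\beta,\lambda)$ occurs. Under (B) the expression in (N) is bounded, so the conclusion of [16, Theorem 1] can fail if "tends to zero" in (N) is weakened to "is bounded".

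The necessity in Theorem 1 concerns the survival probability, and hence (C1)–(C3) taken together. I do not claim that (C3) alone implies (N).

**Method.** We do not change measure for the random walk. We treat $\log Z$ as a monotone Markov chain and derive everything from its unconditioned scaling limit at large initial values. Truncated means are a classical device of Kesten–Stigum theory (see [15] for random environments). Self-similar limits of Markov chains go back to Lamperti [13]; see also [3]. Section 3 is modelled on multiscale proofs of boundary Harnack principles.

## 2. Preliminaries

The letter $C$ denotes constants that may change from line to line. We use freely Potter's bounds [5, Theorem 1.5.6] and Skorokhod's theorem $(S_{\lfloor nt\rfloor}/c_n)_t\Rightarrow L$. We also use that $b(x)P(X/x\in\cdot)$ converges vaguely on $\mathbb R\setminus\{0\}$ to the Lévy measure of $L$, which has no atoms.

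### 2.1 The limit processes

For $x>0$ we define a law $\mathbb P_x$ under which $B$ starts at $x$ and is absorbed at $0$ at a time $\zeta$.

- In the *stable case* (Theorem 1), $B$ is $x+L$, sent to $0$ when it first leaves $(0,\infty)$.
- In the *Bessel case* (Theorem 2), $B$ has on $(0,\infty)$ the generator
$$\mathcal Af(x)=\tfrac12f''(x)-\frac\beta xf'(x)+\frac\lambda{x^2}\big(f(0)-f(x)\big).$$

In both cases the following hold.

**(L1)** The family $(\mathbb P_x)$ is strong Markov and $1/\alpha$-self-similar. There are no fixed jump times, and $\zeta$ has no atoms.

**(L2)** $\phi(x):=\mathbb P_x(\zeta>1)$ is positive, and $\phi(x)\sim ax^\gamma$ as $x\downarrow0$ for some $a>0$.

**(L3)** $\mathbb P_x(\cdot\mid\zeta>1)\Rightarrow\mathbb M$ on $D[0,1]$ as $x\downarrow0$. Under $\mathbb M$, the variable $B_1$ is positive, atomless and unbounded.

**(L4)** $\mathbb P^\uparrow$ is $1/\alpha$-self-similar, and $d\mathbb P^\uparrow\propto B_1^\gamma\,d\mathbb M$ on $D[0,1]$.

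In the stable case these facts are classical, as is the identity $\mathbb E_xB_t^\gamma=x^\gamma$; see [2, Chapter VIII] and [6, 7, 8].

In the Bessel case, $\mathcal Ax^\gamma=0$, and the corresponding Doob transform has drift $(\gamma-\beta)/x=(d-1)/(2x)$. It is therefore the Bessel law $\mathbb P_x^\uparrow$ of dimension $d\ge3$, which never reaches $0$. By Girsanov's theorem,

$$\mathbb E_x[F;\zeta>1]=x^\gamma\,\mathbb E_x^\uparrow[FB_1^{-\gamma}]$$

for bounded functionals $F$ on $D[0,1]$. Under $\mathbb P_x^\uparrow$, the variable $B_1$ is stochastically larger than under $\mathbb P_0^\uparrow$, where its density is proportional to $w^{d-1}e^{-w^2/2}$. Since $\gamma\le d-2$, the variables $B_1^{-\gamma}$ are uniformly integrable, and (L1)–(L4) follow.

### 2.2 The chain

Let $T$ be the extinction time. Put $Y_k=1+\log Z_k$ for $k<T$ and $Y_k=0$ for $k\ge T$. For real $y>0$, let $P_y$ be the law with $Z_0=\lceil e^{y-1}\rceil$, so that $Y_0$ is the smallest state that is at least $y$. Write

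$$u_n(y)=P_y(T>n),\qquad u_n(0)=0,\qquad u_n=u_n(1),\qquad Y^n=(Y_{\lfloor nt\rfloor}/c_n)_t .$$

Adding ancestors shows that $Y$ is stochastically increasing in its starting point.

Given $\Pi$, the sequence $Z_ke^{-S_k}$ is a nonnegative martingale. Hence

$$P_y\big(Y_k>Y_0+S_k+w\text{ for some }k<T\ \big|\ \Pi\big)\le e^{-w}. \tag{2.1}$$

In the stable case fix $\kappa\in(\gamma,\alpha)$. In the Bessel case take $\kappa=2$ if $\gamma<2$, and $\kappa$ as in Theorem 2 otherwise. Then $E\max_{k\le n}|S_k|^\kappa\le Cc_n^\kappa$. In the stable case this follows from Etemadi's inequality and the boundedness of the moments of $S_n/c_n$ of every order below $\alpha$ [11, Lemma 5.2.2]. In the Bessel case it follows from the Doob and Marcinkiewicz–Zygmund inequalities.

Put $D_n=\max_{k\le n}\max(|S_k|,Y_k-Y_0)$. By (2.1),

$$\sup_yE_yD_n^\kappa\le Cc_n^\kappa,\qquad n\ge1. \tag{2.2}$$

**Lemma 3.** *Under $P_Q$, let $Z_1$ be the number of children of $z\ge1$ individuals. Let $O_\ell$ be the event that none of them has more than $me^\ell$ children. For $0<\varepsilon<1$,*

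$$P_Q\big(Z_1<(1-\varepsilon)zme^{-\Delta(\ell)}\big)\le\varepsilon^{-2}e^{\ell+\Delta(\ell)}/z, \tag{2.3}$$

$$P_Q(O_\ell^c)\le ze^{-\ell},\qquad E_Q[Z_1;O_\ell]\le zme^{-\Delta(\ell)}. \tag{2.4}$$

*Proof.* The $z$ variables $\min(\xi_i/m,e^\ell)$ have mean $e^{-\Delta(\ell)}$ and variance at most $e^{\ell-\Delta(\ell)}$. Their sum is at most $Z_1/m$, with equality on $O_\ell$. Apply Chebyshev's and Markov's inequalities. ∎

**Lemma 4.** *For every $\eta>0$,*

$$\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\sup_{y\le\varepsilon c_n}P_y\big(T>\eta n\text{ or }\sup_kY_k>\eta c_n\big)=0 .$$

*Proof.* By (2.1), with probability tending to one, $Y_k\le2\varepsilon c_n+S_k$ for all $k<T$. On this event, $T$ is at most the first passage time of $S$ below $-2\varepsilon c_n$. Since $\rho<1$, the process $L$ enters $(-\infty,0)$ immediately. Skorokhod's theorem and the right-continuity of $L$ give the claim. ∎

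## 3. From the unconditioned limit to the conditioned one

In Section 4 we prove the following invariance principle, both under (N) and under (B).

**(IP)** If $y_n/c_n\to x>0$, then $(Y^n,T/n)$ under $P_{y_n}$ converges in law to $(B,\zeta)$ under $\mathbb P_x$.

Put $\Gamma_n=c_n^{-1}\max_{k\le n}|Y_k-Y_0-S_k|$. Under (N) we also prove:

**(IP′)** If $y_n/c_n\to x>0$, then $P_{y_n}(T>n,\ \Gamma_n>\eta)\to0$ for every $\eta>0$.

In this section we assume (IP) and deduce (C1)–(C3). We deduce (1.2) when (IP′) holds as well. Fix $s$ and $\vartheta$ with $\gamma<s<\alpha\vartheta<\kappa$. Note that (IP) gives $u_{\lfloor tn\rfloor}(xc_n)\to\phi(xt^{-1/\alpha})$.

**Lemma 5.** *There is a constant $C$ such that*

$$u_n(R)\le C(R/r)^su_n(r)\qquad(0<r\le R,\ n\ge0), \tag{3.1}$$

$$u_k(y)\le C(n/k)^\vartheta u_n(y)\qquad(1\le k\le n,\ y>0). \tag{3.2}$$

*Proof.* Let $\tau_R=\inf\{k\ge0:Y_k\ge R\}$ and $\pi(y,R)=P_y(\tau_R<\infty)$. By monotonicity and the strong Markov property,

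$$\pi(y,R')\ge\pi(y,R)\pi(R,R'),\qquad u_n(y)\ge\pi(y,R)u_n(R). \tag{3.3}$$

By (IP) with $n=\lceil b(Kr)\rceil$, we have $\liminf_{r\to\infty}\pi(r,Kr)\ge\mathbb P_{1/K}(B_1>1)$. By (L2) and (L3), the right side exceeds $K^{-s}$ for large $K$. Fix such a $K$, and $r_0$ such that $\pi(r,Kr)\ge K^{-s}$ for $r\ge r_0$.

Since $P(m>1)>0$, the population can at least double in any generation, so $\pi(1,r_0)>0$. Iterating (3.3) gives

$$\pi(r,R)\ge C^{-1}(r/R)^s\qquad(0<r\le R). \tag{3.4}$$

Together with (3.3), this proves (3.1).

Next we show that, for all $y>0$ and $n\ge1$,

$$C^{-1}\pi(y,c_n)\le u_n(y)\le C\pi(y,c_n). \tag{3.5}$$

The lower bound follows from (3.3), because $\inf_nu_n(c_n)>0$.

For the upper bound, choose $A$ such that $u_{\lfloor Ab(R)\rfloor}(R)\le1/2$ for all $R\ge1$. For large $R$ this is possible by (IP) and (L2). For the remaining $R$, enlarge $A$ and use monotonicity. The Markov property then gives

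$$\sup_yP_y(\tau_R\wedge T>t)\le2^{1-t/(Ab(R))},\qquad R\ge1 .$$

Let $R_j=2^{-j}c_n$ and $t_j=\tau_{R_j}\wedge T$. Let $J\ge0$ be the first index with $R_J\le1$, so that $t_J=0$.

If $t_0>n$, then $t_j-t_{j+1}>n/((j+1)(j+2))$ for some $j<J$. This requires $\tau_{R_{j+1}}<T$, an event of probability at most $C2^{js}\pi(y,c_n)$ by (3.3) and (3.4). Also $b(R_j)\le C2^{-j\alpha/2}n$ for $j<J$. The strong Markov property at $t_{j+1}$ gives

$$P_y(t_0>n)\le C\pi(y,c_n)\sum_{j\ge0}2^{js}\exp\Big(-\frac{2^{j\alpha/2}}{C(j+1)(j+2)}\Big)\le C\pi(y,c_n).$$

Since $u_n(y)\le\pi(y,c_n)+P_y(t_0>n)$, (3.5) follows.

Finally, (3.3)–(3.5) give $u_k(y)\le C(c_n/c_k)^su_n(y)$, which implies (3.2). ∎

**Lemma 6.** *We have $E_y[D_n^\kappa\mid T>n]\le Cc_n^\kappa$ for all $y>0$ and $n\ge1$. For a given $y$, this uses only (2.2) and the bound (3.2) for that $y$.*

*Proof.* Put $n_j=\lfloor2^{-j}n\rfloor$. For $n_j\ge1$, let $D^{(j)}$ be the variable $D_{n_j-n_{j+1}}$ computed for the process restarted at time $n_{j+1}$. Then $D_n\le\sum_jD^{(j)}$. Since $\vartheta<\kappa/\alpha$, there is $\varepsilon>0$ such that

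$$E_y[(D^{(j)})^\kappa;T>n]\le Cu_{n_{j+1}}(y)\,c_{n_j}^\kappa\le C2^{-\varepsilon j}u_n(y)\,c_n^\kappa .$$

When $n_{j+1}=0$, we used $u_0(y)\le u_1(y)/u_1$. Now sum over $j$, using Minkowski's inequality if $\kappa\ge1$ and subadditivity if $\kappa<1$. ∎

**Lemma 7.** *If $0<y_n=o(c_n)$, then $Y^n\Rightarrow\mathbb M$ in $D[0,1]$ under $P_{y_n}(\cdot\mid T>n)$. If (IP′) holds, then also $\Gamma_n\to0$ in probability under these laws.*

*Proof.* **Step 1: removing an initial segment.** Let $1\le k=o(n)$. Lemmas 5 and 6 give

$$E_{y_n}[D_{2k}^\kappa\mid T>n]\le C(n/k)^\vartheta c_{2k}^\kappa=o(c_n^\kappa). \tag{3.6}$$

For a nonnegative $f\in D[0,1]$ and $\delta<1/2$, the Skorokhod distance between $f$ and $t\mapsto f(\delta+(1-\delta)t)$ is at most $\delta+\sup_{[0,2\delta]}f$. To see this, use the time change that equals $\delta+(1-\delta)t$ on $[\delta,1]$ and is linear on $[0,\delta]$.

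Take $\delta=k/n$. By (3.6), the distance between $Y^n$ and the shifted path

$$\big(Y_{k+\lfloor(n-k)t\rfloor}/c_n\big)_{t\le1}$$

tends to $0$ in probability. Likewise, $\Gamma_n$ is at most its shifted version plus $o_P(1)$, and $Y_k=o_P(c_n)$. Given $\mathcal F_k$ and $T>n$, the shifted process has law $P_{Y_k}(\cdot\mid T>n-k)$.

**Step 2: starting points that are not too small.** If a sequence of starting points is asymptotic to $xc_n$ with $x>0$, then by (IP) the conditional law of $Y^n$ tends to $\mathbb P_x(\cdot\mid\zeta>1)$. As this holds for all such sequences, the convergence is uniform for $x$ in compact subsets of $(0,\infty)$. The same applies to (IP′).

By (L3) and a diagonal argument, there is a sequence $\varepsilon_n\downarrow0$ such that the lemma holds whenever $\varepsilon_nc_n\le y_n=o(c_n)$.

**Step 3: general starting points.** Put $\varepsilon_n'=\varepsilon_{\lfloor n/2\rfloor}$ and $w_n=u_{\lfloor n/2\rfloor}(\varepsilon_n'c_n)$. Then $w_n\to0$ by Lemma 4. Choose $1\le k=o(n)$ with $(n/k)^\vartheta w_n\to0$. By (3.2),

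$$P_{y_n}(Y_k\le\varepsilon'_nc_n\mid T>n)\le\frac{u_k(y_n)\,w_n}{u_n(y_n)}\to0 .$$

Thus, with conditional probability tending to one, $\varepsilon_{n-k}c_{n-k}\le Y_k=o(c_n)$. Apply Step 2 to the shifted process, note that $c_{n-k}\sim c_n$, and conclude by Step 1. ∎

We record a consequence. Let $g_n$ be nondecreasing functions on $(0,\infty)$ with $0\le g_n(x)\le C(1+x^s)$, converging to $g$ at its continuity points. Let $F$ be bounded and continuous on $D[0,1]$, let $y_n=o(c_n)$, and let $n'\sim n$. Then

$$E_{y_n}\big[F(Y^{n'})\,g_n(Y_{n'}/c_n)\mid T>n'\big]\to\mathbb M[Fg(B_1)]. \tag{3.7}$$

Indeed, Lemma 7 gives convergence in law, because $B_1$ is positive and atomless under $\mathbb M$. Lemma 6 gives uniform integrability, because $s<\kappa$.

### Proof of (C1)

Put $H_n(y,k)=u_{n-k}(y)/u_n$. Let $q\to\infty$, and let $n\ge q$, $y=o(c_q)$ and $k=o(q)$ depend on $q$ in any way. We claim that

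$$H_n(y,k)/H_q(y,k)\to1. \tag{3.8}$$

Let $g_q(x)=u_{n-q}(xc_q)/u_{n-q}(c_q)$. By the Markov property,

$$\frac{H_n(y,k)}{H_q(y,k)}=\frac{E_y[g_q(Y_{q-k}/c_q)\mid T>q-k]}{E_1[g_q(Y_q/c_q)\mid T>q]} .$$

The functions $g_q$ are nondecreasing, $g_q(1)=1$, and $g_q(x)\le C(1+x^s)$ by (3.1). By Helly's theorem, every subsequence has a further subsequence along which $g_q$ converges to some $g$. By (3.7), the numerator and denominator then both tend to $\mathbb M[g(B_1)]\ge\mathbb M(B_1>1)>0$. This proves (3.8).

For fixed $y$ and $k$, (3.8) says that $\log H_n(y,k)$ is a Cauchy sequence. In particular $u_{n-1}/u_n$ converges. Its limit is $1$, since $u_n$ is nonincreasing and $u_n\ge C^{-1}n^{-\vartheta}$. Hence

$$V(y):=\lim_nH_n(y,k)\in(0,\infty)$$

does not depend on $k$. Choosing $n=n(q)$ large enough in (3.8) gives

$$u_{q-k}(y)\sim V(y)u_q\qquad\text{whenever }y=o(c_q),\ k=o(q). \tag{3.9}$$

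Set $V(0)=h(0)=0$ and $h(z)=V(1+\log z)$. Divide $u_{n+1}(y)=E_yu_n(Y_1)$ by $u_n$ and let $n\to\infty$. By (3.1) and (2.2), dominated convergence applies and gives $V(y)=E_yV(Y_1)$.

Fix $x>0$. For fixed $\varepsilon$ and $n=\lceil b(r/\varepsilon)\rceil$, (IP) gives $u_n(xr)/u_n(r)\to\phi(x\varepsilon)/\phi(\varepsilon)$ as $r\to\infty$. Let $\varepsilon\to0$ sufficiently slowly with $r$. Then (L2) and (3.9) give $V(xr)/V(r)\to x^\gamma$.

The function $V$ inherits the bound (3.1). So (3.7) applies with $g_p(x)=V(xc_p)/V(c_p)$ and yields

$$\frac{E^hF(Y^p)}{u_pV(c_p)}=E\Big[F(Y^p)\frac{V(Y_p)}{V(c_p)}\ \Big|\ T>p\Big]\to\mathbb M[FB_1^\gamma]. \tag{3.10}$$

Taking $F=1$ completes the proof of (C1). ∎

### Proof of (C2), (C3) and (1.2)

By (3.10) and (L4), $Y^p\Rightarrow\mathbb P^\uparrow$ on $[0,1]$ under $P^h$. Replacing $p$ by $Up$ and using self-similarity gives convergence on $[0,U]$ for every integer $U$, hence in $D[0,\infty)$. The weights in (3.10) are uniformly integrable, so under (IP′) Lemma 7 also gives $\Gamma_p\to0$ in $P^h$-probability.

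For $p\le n$, the density of $P(\cdot\mid T>n)$ with respect to $P^h$ on $\mathcal F_p$ is

$$\frac{u_{n-p}(Y_p)}{u_nV(Y_p)} .$$

If $p=o(n)$, then $Y_p/c_n\to0$ in $P^h$-probability, so the density tends to $1$ in probability by (3.9). Scheffé's lemma gives convergence in total variation.

If $p/n\not\to0$, pass to a subsequence and decrease $p$, so that $p=\lfloor tn\rfloor$ with $0<t<1$. By (C1), for a large constant $K$ the density is eventually at most $1/2$ on $\{Y_p>Kc_n\}$. Since $B_1$ is unbounded under $\mathbb P^\uparrow$, the $P^h$-probability of this event stays bounded away from $0$. This proves (C2). Statement (1.2) now follows from (C2) and Lemma 7.

For (C3), fix an integer $U$. The restriction of $Y^p$ to $[0,U]$ is $\mathcal F_{Up}$-measurable, so by (C2) it converges to $\mathbb P^\uparrow$ under $P(\cdot\mid T>n)$. By Lemma 7, the conditional law given $\mathcal F_{Up}$ of the path shifted by $k=Up$ converges in probability to $\mathbb M$. By Step 1 of that lemma, the shifted path may be replaced by $Y^n$. This proves (C3). ∎

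## 4. The invariance principle

For a path $f$, let $\zeta_\varepsilon=\inf\{t:f(t)<\varepsilon\}$ and $\mathsf k_\varepsilon f=(f\mathbf 1_{[0,\zeta_\varepsilon)},\zeta_\varepsilon)$. By scaling and the strong Markov property, $\mathsf k_\varepsilon B\to(B,\zeta)$ in probability as $\varepsilon\downarrow0$. Lemma 4, applied at the passage time, gives the same approximation for $Y^n$, uniformly for large $n$. By [4, Theorem 3.2], (IP) follows once we show

$$\mathsf k_\varepsilon Y^n\Rightarrow\mathsf k_\varepsilon B\quad\text{for all small }\varepsilon>0. \tag{4.1}$$

### 4.1 Under (N)

Let $y_n/c_n\to x>0$ and $\tilde Y_k=Y_0+S_k$. Fix $t,\varepsilon,M>0$ with $5\varepsilon<x<M$. Let $\chi$ be the minimum of $\lfloor tn\rfloor+1$ and the exit time of $\tilde Y$ from $[4\varepsilon c_n,Mc_n]$.

For $1\le k<\chi$, let $\ell_k$ be the integer multiple of $\varepsilon c_n$ in $(\tilde Y_{k-1}-3\varepsilon c_n,\ \tilde Y_{k-1}-2\varepsilon c_n]$. Since $\tilde Y_k\ge4\varepsilon c_n$, we have $X_k>-\ell_k$. Hence

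$$\Sigma:=\sum_{1\le k<\chi}\Delta_k(\ell_k)\le\sum_{1\le j\le M/\varepsilon}\ \sum_{k\le tn}\Delta_k(j\varepsilon c_n)\,\mathbf 1\{X_k>-j\varepsilon c_n\}.$$

Truncate each term on the right at $\varepsilon c_n$. By (N), the truncated sum has expectation $o(c_n)$. When it is smaller than $\varepsilon c_n$, no truncation has occurred. Therefore $\Sigma=o_P(c_n)$.

Condition on an environment with $\Sigma\le\varepsilon c_n/2$. Call step $k<\chi$ *good* if

$$Z_k\ge(1-1/n)\,Z_{k-1}\,e^{X_k-\Delta_k(\ell_k)} .$$

If all steps before $k$ are good, then $Y_{k-1}\ge\tilde Y_{k-1}-\sum_{i<k}\Delta_i(\ell_i)-2t$. For large $n$ this gives

$$\log Z_{k-1}-\ell_k-\Delta_k(\ell_k)\ge\varepsilon c_n .$$

By (2.3), all steps are therefore good with probability at least $1-tn^3e^{-\varepsilon c_n}\to1$. Together with (2.1), this shows that

$$\max_{k<\chi}|Y_k-\tilde Y_k|=o_P(c_n). \tag{4.2}$$

Letting $M,t\to\infty$, we see that (4.2) also holds when $\chi$ is the first passage time of $\tilde Y$ below $4\varepsilon c_n$. At that time $Y_\chi<5\varepsilon c_n$ with probability tending to one, by (2.1).

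Consider the rescaled path that follows $Y$ before $\chi$ and $\tilde Y$ from $\chi$ on. It converges in law to $x+L$. With probability tending to one, it has the same image under $\mathsf k_{5\varepsilon}$ as $Y^n$. The map $\mathsf k_{5\varepsilon}$ is almost surely continuous at $x+L$, because $L$ is quasi-left-continuous and enters $(-\infty,0)$ immediately. This proves (4.1), and hence (IP).

For (IP′), (4.2) reduces the claim to bounding $P_{y_n}(\chi\le n<T)$. By Lemma 4 and (IP), for every $\eta>0$,

$$\limsup_{\varepsilon\downarrow0}\limsup_nP_{y_n}(\chi\le n<T)\le\mathbb P_x(1\le\zeta\le1+\eta).$$

The right side tends to $0$ with $\eta$. This proves (IP′), and completes the proof of all assertions of Theorem 1 under (N). ∎

### 4.2 Under (B)

We analyse one generation started from a state $y=Y_0\to\infty$. Choose $\eta=\eta(y)\to0$ so slowly that $\eta y\ge\sqrt y$ and $\sup_{x\ge y/2}E\Delta_*(x)^2=o(\eta^2)$. Put $y_\pm=(1\pm3\eta)y$ and $J=\log(Z_1/Z_0)$, and define

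$$G_0=\{\Lambda\le y_-,\ \Delta(y_-)\le\eta y\},\qquad G=G_0\cap O_{y_+}\cap\{J\ge X-\Delta(y_-)-y^{-2}\}.$$

For large $y$ we have three estimates.

- On $G_0$, Lemma 3 gives $P_Q(G)\ge1-e^{-\sqrt y}$.
- On $\{\Lambda>y_+\}$, we have $P_Q(Z_1>0)\le Z_0e^{-\Lambda}\le e^{-\sqrt y}$.
- The remaining environments have probability at most $P(y_-<\Lambda\le y_+)+P(\Delta_*(y_-)>\eta y)=o(y^{-2})$.

Consequently,

$$P_y(G^c)=(\lambda\sigma^2+o(1))y^{-2},\qquad P_y(G^c,\ Z_1>0)=o(y^{-2}). \tag{4.3}$$

On $G$ we have $\Delta(y_\pm)=\Delta_*(y_\pm)$. By (B), (4.3) and the Cauchy–Schwarz inequality on $G^c$,

$$E_y[\Delta(y_\pm);G]=\frac{\beta\sigma^2+o(1)}y,\qquad E_y[\Delta(y_\pm)^2;G]=o(1),\qquad E_y[X;G]=o(1/y). \tag{4.4}$$

On $G$, write $J=X-\Delta(y_-)-y^{-2}+W$ with $W\ge0$. By (2.4), on $G_0$,

$$E_Q[e^W\mid G]\le e^\delta,\qquad\text{where }\delta=\Delta(y_-)-\Delta(y_+)+2y^{-2}.$$

Jensen's inequality gives $E_Q[W\mid G]\le\delta$. We also have $E_Q[W^2\mid G]\le C(\delta+\delta^2)$. For $\delta\le1$ this follows from $W^2\le2(e^W-1)$, and for $\delta>1$ from $P_Q(W>\delta+w\mid G)\le e^{-w}$.

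By (4.4), $E_y[\delta;G]=o(1/y)$ and $E_y[\delta^2;G]=o(1)$. Therefore

$$E_y[J;G]=-\frac{\beta\sigma^2+o(1)}y,\qquad E_y(J\mathbf 1_G-X)^2\to0. \tag{4.5}$$

In particular, $J^2\mathbf 1_G$ is uniformly integrable as $y\to\infty$. Recall that $n=c_n^2/\sigma^2$. For $f\in C_c^\infty(\mathbb R)$, Taylor's formula, (4.3) and (4.5) give

$$nE_y\big[f(Y_1/c_n)-f(y/c_n)\big]-\mathcal Af(y/c_n)\to0, \tag{4.6}$$

uniformly over states $y$ with $y/c_n$ in a compact subset of $(0,\infty)$.

It remains to localize. Fix $0<\varepsilon<x<M$. In the two denominators of $\mathcal A$, replace the space variable $w$ by $|w|\vee\varepsilon$. The resulting operator generates a Feller process on $\mathbb R$ and has core $C_c^\infty(\mathbb R)$.

Keep the rescaled transition kernel of $Y$ at its states in $[\varepsilon,M]$. At all other points of $\mathbb R$, use an Euler step of length $1/n$ for this Feller process. By (4.6), the discrete generators converge uniformly on the core. Hence the modified chains converge in $D[0,\infty)$ [10, Theorem 1.6.5 and Section 4.2].

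The modified chain agrees with $Y^n$ until it leaves $[\varepsilon,M]$. The map $\mathsf k_\varepsilon$ is almost surely continuous at the limit, whose diffusion part is nondegenerate. Letting $M\to\infty$ gives (4.1). This proves Theorem 2. ∎

## 5. Necessity of (N)

Assume (A), and suppose that $u_n$ is regularly varying with index $\rho-1=-\gamma/\alpha$. We use the stable laws $\mathbb P_x$, with $B\equiv0$ and $\zeta=0$ under $\mathbb P_0$. We do not assume (IP).

### Step 1: the population loses nothing against the walk

Let $\mu_n$ be the law of $Y_n/c_n$ given $T>n$. Potter's bounds give (3.2) for $y=1$. By Lemma 6, the laws $\mu_n$ have bounded $\kappa$-th moments. So the set $\mathcal K$ of their subsequential limits is a compact set of laws on $[0,\infty)$, and $I(\mu)=\int x^\gamma\mu(dx)$ is continuous on $\mathcal K$.

For an integer $K\ge2$, define a measure on $(0,\infty)$ by

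$$\Phi_K\mu(\cdot)=K^{1-\rho}\int\mu(dx)\,\mathbb P_x\big(K^{-1/\alpha}B_{K-1}\in\cdot\,,\ \zeta>K-1\big).$$

The identity $\mathbb E_xB_t^\gamma=x^\gamma$ gives $I(\Phi_K\mu)=I(\mu)$. For each $w\ge0$, uniformly in $\mu\in\mathcal K$,

$$\Phi_K\mu((w,\infty))\to aI(\mu)\,\mathbb M(B_1>w)\qquad(K\to\infty). \tag{5.1}$$

For bounded $x$ this follows from scaling, (L2) and (L3). Large $x$ are controlled by $\phi(x)\le Cx^\gamma$ and the moment bound.

Call $(\mu,\nu)$ a *$K$-pair* if $\mu_n\Rightarrow\mu$ and $\mu_N\Rightarrow\nu$ along sequences $n,N\to\infty$ with $N/n\to K$. By tightness, each element of $\mathcal K$ occurs as the first member of some $K$-pair and as the second member of some $K$-pair.

Along such sequences, work under $P(\cdot\mid T>n)$. Define $\hat Y=Y_n+S_N-S_n$ if $Y_n+S_k-S_n>0$ for all $n\le k\le N$, and $\hat Y=0$ otherwise. The infimum of $L$ over $[0,K-1]$ has no atoms, so Skorokhod's theorem and (2.1) give the following.

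- $\hat Y/c_N$ converges in law. On $(0,\infty)$ the limit equals $K^{\rho-1}\Phi_K\mu$, and $P(\hat Y>0\mid T>n)$ tends to the mass of this measure.
- $P(T>N,\ \hat Y=0\mid T>n)\to0$, and $Y_N\le\hat Y+o_P(c_n)$.

On the other hand, $u_N/u_n\to K^{\rho-1}$. So the limit law of $Y_N/c_N$ equals $K^{\rho-1}\nu$ on $(0,\infty)$. Comparing the two variables gives

$$1\le\Phi_K\mu((0,\infty)),\qquad\nu((w,\infty))\le\Phi_K\mu((w,\infty))\quad(w\ge0). \tag{5.2}$$

The first inequality and (5.1) show that $aI\ge1$ on $\mathcal K$.

Now let $\nu$ maximize $I$ on $\mathcal K$, and choose $K$-pairs $(\mu^K,\nu)$. Integrating the second inequality against $\gamma w^{\gamma-1}dw$ gives

$$I(\nu)\le I(\Phi_K\mu^K)=I(\mu^K)\le I(\nu).$$

Thus the second inequality in (5.2) is an equality for almost every $w$, and by right-continuity for every $w\ge0$. Letting $K\to\infty$ gives

$$\nu((w,\infty))=aI(\nu)\,\mathbb M(B_1>w).$$

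Taking $w=0$ shows that $aI(\nu)\le1$. Hence $aI\equiv1$ on $\mathcal K$, every element of $\mathcal K$ is a maximizer, and

$$\mu_n\Rightarrow\mu_\infty:=\mathbb M(B_1\in\cdot).$$

Take $N=2n$. By the equality in (5.2), $Y_{2n}/c_n$ and $\hat Y/c_n$ have the same limit law. Since $Y_{2n}\le\hat Y+o_P(c_n)$, it follows that

$$(\hat Y-Y_{2n})/c_n\to0\quad\text{in }P(\cdot\mid T>n)\text{-probability}. \tag{5.3}$$

### Step 2: failure of (N) forces a loss

Suppose that (N) fails. The Lévy measure of $L$ has no atom at $-1$. So there are $\varepsilon\in(0,1/5)$ and a sequence $x\to\infty$ along which the variables

$$U_k=\big(1\wedge x^{-1}\Delta_k(x)\big)\,\mathbf 1\{X_k>-(1-5\varepsilon)x\}$$

have $b(x)EU_1$ bounded away from $0$.

Take $w>0$ in the support of $\mu_\infty$, and choose $n=n(x)$ with $wc_n\sim(1-5\varepsilon/2)x$. Then $n\asymp b(x)$. Given $T>n$, the probability that

$$(1-3\varepsilon)x<Y_n<(1-2\varepsilon)x$$

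is bounded away from $0$. Restart the process, and the clock, from any state $y$ in this interval. All bounds below are uniform in $y$.

Let $\chi=n\wedge\inf\{k:|S_k|>\varepsilon x\}$ and $\Sigma=\sum_{k\le\chi}U_k$. Skorokhod's theorem gives $E\chi\ge n/C$. By Wald's identity and $0\le U_k\le1$,

$$E\Sigma\ge C^{-1}nEU_1,\qquad E\Sigma^2\le nEU_1+(nEU_1)^2 .$$

Since $nEU_1$ is bounded away from $0$, the Paley–Zygmund inequality gives $\eta>0$, independent of $x$, with $P(\Sigma\ge\eta)\ge\eta$.

Let $\chi'$ be the first $k$ with $U_1+\dots+U_k\ge\eta$. On $\{\chi'\le\chi\}$ we have

$$(1-4\varepsilon)x\le y+S_k\le(1-\varepsilon)x\qquad(k<\chi').$$

Since $U_{\chi'}>0$, we also have $y+S_{\chi'}\ge\varepsilon x$. By the strong Markov property at $\chi'$, Skorokhod's theorem and (L2), the event

$$\Big\{\chi'\le\chi,\ \min_{k\le n}(y+S_k)\ge\varepsilon x/2\Big\}$$

has probability bounded away from $0$.

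Fix an environment in this event. Let $O$ be the event that, for each $k\le\chi'$, no individual of generation $k-1$ has more than $e^{X_k+x}$ children. For these $k$ we have $E_y[Z_{k-1}\mid\Pi]\le e^{(1-\varepsilon)x}$. Applying (2.4) in each generation gives

$$P_y(O^c\mid\Pi)\le ne^{-\varepsilon x}\to0,\qquad E_y[Z_n;O\mid\Pi]\le Z_0e^{S_n-\eta x}.$$

By Markov's inequality, $Y_n\le(y+S_n-\eta x/2)^+$ with conditional probability tending to one.

In the original clock, this says that $\hat Y-Y_{2n}\ge\min(\varepsilon,\eta)x/2$ with $P(\cdot\mid T>n)$-probability bounded away from $0$. Since $x\asymp c_n$, this contradicts (5.3). Theorem 1 is proved. ∎

## 6. Sufficient conditions and examples

**Proposition 8.** *Under (A), each of the following implies (N).*

1. *$b(x)P(\log v_j>x)\to0$ for some $j\ge1$. This holds under (V). If $EX^2<\infty$, it holds under (V) with $\varepsilon=0$.*
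2. *$\Delta(0)$ is bounded, and either $\alpha<1$ or $E[\frac\xi m\log^+\frac\xi m]<\infty$.*

*Proof.* We use the identity $1-e^{-\Delta(x)}=E_Q(\xi/m-e^x)^+$.

1. If $X\ge-x+\log j$, the right side is at most $e^{-x}v_j$. If also $\log v_j\le x/2$, then $\Delta(x)\le2e^{-x/2}$ for large $x$. So the expression in (N) is at most
$$o(1)+b(x)P(\log v_j>x/2)+b(x)P(-x<X<-x+\log j).$$
The middle term tends to $0$ by assumption. The last tends to $0$ because the Lévy measure has no atom at $-1$.

2. Boundedness gives $\Delta(x)\le C(1-e^{-\Delta(x)})$ for $x\ge0$. So the expression in (N) is at most $Cx^{-1}b(x)E[\xi/m;\ \xi/m>e^x]$. If $\alpha<1$, then $b(x)/x\to0$. In the other case, $b(x)=O(x^2)$ and the expectation is $o(1/x)$. ∎

For example, suppose that $Q$ takes finitely many values, $EX=0$ and $X\not\equiv0$. Then $E\xi\log^+\xi<\infty$ suffices for all the conclusions of Theorem 1, even if every offspring variance is infinite.

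**A family realizing every $(\beta,\lambda)$.** Let $X=\pm\log2$ with equal probabilities, so that $\sigma=\log2$. Let $N$ be a positive integer-valued variable independent of $X$, and let $\Theta$ have a fixed law on $\mathbb N_0$ with mean $1$.

The environment is $(X,N)$. Given it, each individual has $2N\Theta$ children with probability $e^X/(2N)$, using its own copy of $\Theta$, and no children otherwise.

With $A=\log(2N)-X\in[\log N,\log4N]$, we have

$$\Delta(x)=-\log E\big[\min(\Theta,e^{x-A})\mid A\big],\qquad\Lambda=A-\log P(\Theta\ge1).$$

Choose the two laws so that

$$x^2P(\log N>x)\to\lambda\sigma^2,\qquad xE(\Theta-e^x)^+\to\beta\sigma^2 .$$

The second condition holds if $t(\log t)^2P(\Theta>t)\to\beta\sigma^2$.

Here $\Delta_*$ is uniformly bounded and $xP(A>x/2)\to0$. Also $x\Delta_*(x)\mathbf 1\{A\le x/2\}$ converges boundedly to $\beta\sigma^2$. Hence (B) holds, and Theorem 2 applies.

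**Example 1: the exponent in (V) cannot be lowered below $2$.** Take $\Theta\equiv1$ and $\lambda>0$. Then $v_j\le4N$, so $E(\log^+v_j)^r<\infty$ for every $r<2$. Nevertheless, the limit on scales $p\ll n$ is a Bessel process of dimension $2+\sqrt{1+8\lambda}$, rather than $3$.

**Example 2: two offspring laws suffice.** Take $N\equiv1$ and $\beta>0$. The limit has dimension $3+2\beta$, and $P(Z_n>0)$ is regularly varying with index $-\frac12-\beta$.

**Example 3: Theorem 1 applies although (1.1) fails.** Take $\Theta\equiv1$ and $P(\log N>x)\sim1/(x^2\log x)$. Then (N) holds by Proposition 8. We show that $\sqrt n\,u_n\to0$, whereas $P(\min_{k\le n}S_k\ge0)\asymp n^{-1/2}$.

A first moment bound gives $P(T>n\mid\Pi)\le\min_{k\le n}e^{S_{k-1}}/N_k$. Hence

$$u_n\le\sum_{j\ge1}2^{1-j}P(E_{j,n}),\qquad E_{j,n}=\{\log N_k\le j\sigma+S_{k-1}\text{ for all }k\le n\}.$$

On $E_{j,n}$, the simple random walk $R_k=j+1+S_k/\sigma$ stays positive up to time $n-1$. From a starting point $r$, this has probability at most $Cr/\sqrt n$. Thus $\sqrt nP(E_{j,n})\le Cj$. The Markov property at a fixed time $K$ gives

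$$\limsup_n\sqrt n\,P(E_{j,n})\le Cj\,E^+\prod_{k<K}\big(1-\bar F(\sigma R_k)\big),\qquad\bar F(x)=P(\log N>x).$$

Here, under $P^+$, the walk $R$ is conditioned to stay positive forever.

By Pitman's representation [14] and the law of the iterated logarithm, $R_k=O(\sqrt{k\log\log k})$ $P^+$-almost surely. Since $\sum_k1/(k\log k\log\log k)=\infty$, the product tends to $0$ as $K\to\infty$. Dominated convergence in $j$ gives $\sqrt n\,u_n\to0$.
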